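# Novodvorsky's integral for GSp(4) × GL(2) is a Rankin–Selberg integral for GL(4) × GL(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeffler proved that Novodvorsky's local $L$-factor of a generic representation $\pi\times\sigma$ of $\mathrm{GSp}_4\times\mathrm{GL}_2$ is the Langlands $L$-factor when $\sigma$ is not supercuspidal. We give a short proof which also removes the hypothesis on $\sigma$. By a change of variables and Fubini's theorem, Novodvorsky's integrals span the same space as the $\mathrm{GL}_4\times\mathrm{GL}_2$ integrals of the theta lift of $\pi$.

## 1. Introduction

Let $F$ be a nonarchimedean local field of characteristic $0$, with ring of integers $\mathcal O$ and residue field of order $q$. Fix a nontrivial additive character $\psi$. We write $\mathcal S(\cdot)$ for locally constant functions of compact support.

Give the space of row vectors $F^4$ the symplectic form with $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$ and $\langle e_i,e_j\rangle=0$ for $i+j\ne5$. Let $G=\mathrm{GSp}_4(F)$, with similitude character $\nu$, and let $G_1=\mathrm{Sp}_4(F)$. Write $\mathrm{GL}_n$ for $\mathrm{GL}_n(F)$.

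Let $N\subset G$ and $N_n\subset \mathrm{GL}_n$ be the upper unitriangular subgroups. Whittaker models $\mathcal W(\cdot)$ are taken with respect to $\psi(n_{12}+n_{23})$ on $N$, to $\psi(u_{12}+u_{23}+u_{34})$ on $N_4$, and to $\psi(-u_{12})$ on $N_2$. We put $(gW)(x)=W(xg)$.

Embed
$$H=\{(h_1,h_2)\in \mathrm{GL}_2\times\mathrm{GL}_2:\det h_1=\det h_2\}$$
in $G$ by letting $h_1$ act on $Fe_1+Fe_4$ and $h_2$ on $Fe_2+Fe_3$. Let $\pi$ and $\sigma$ be irreducible generic representations of $G$ and $\mathrm{GL}_2$. For $W\in\mathcal W(\pi)$, $\Phi\in\mathcal S(F^2)$ and $W'\in\mathcal W(\sigma)$, Novodvorsky's integral [No] is
$$Z(s,W,\Phi,W')=\int_{(N_2\times N_2)\backslash H}W(h_1,h_2)\,\Phi((0,1)h_1)\,W'(h_2)\,|\det h_1|^s\,d(h_1,h_2).$$
Integrating over the centre first gives the form used in [Lo, §5.1]. The integral converges absolutely for $\operatorname{Re}s\gg0$. These integrals span a fractional ideal of $\mathbb C[q^{\pm s}]$, and $L^{\mathrm{Nov}}(s,\pi\times\sigma)$ is its generator of the form $1/P(q^{-s})$ with $P(0)=1$.

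Let $\phi_\pi$ be the four-dimensional Langlands parameter of $\pi$ constructed by Gan and Takeda [GT1], and let $\phi_\sigma$ be the parameter of $\sigma$.

**Theorem.** *For all irreducible generic $\pi$ and $\sigma$,*
$$L^{\mathrm{Nov}}(s,\pi\times\sigma)=L(s,\phi_\pi\otimes\phi_\sigma).$$

### Previous results

This statement is the first conjecture of [Lo]. It was known in the following cases.

- Soudry [So1] proved it when $\pi$ is a theta lift from $\mathrm{GSO}_{2,2}$, apart from certain supercuspidal $\sigma$.
- Loeffler, Pilloni, Skinner and Zerbes [LPSZ, Theorem 8.9(i)] proved it when $\sigma$ is an irreducible principal series.
- Loeffler [Lo, Theorem A] proved it for all non-supercuspidal $\sigma$.
- Cheng [Ch] proved it, together with the equality of $\varepsilon$-factors, when the central character of $\pi$ is a square. For non-supercuspidal $\sigma$ he relies on [LPSZ] and [Lo].

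The existing proof of Loeffler's Theorem A factors $Z$ through a Bessel model. It then uses Takloo-Bighash's computation of the $\mathrm{GSp}_4\times\mathrm{GL}_1$ factors, Piatetski-Shapiro's theorem on exceptional poles, and two papers of Rösner and Weissauer that compute Bessel $L$-factors and their subregular poles. It ends by going through the Sally–Tadić types, most of which are handled by Soudry's theorem.

### What is new

The proof below replaces all of these steps by one elementary identity, Proposition 3, in which neither $\sigma$ nor $s$ appears. It uses no Bessel models, no functional equation and no analysis of poles. Since it treats all $\sigma$ at once, it also settles the remaining supercuspidal cases, which to my knowledge were open. The further results of [Lo] on exceptional poles and branching laws are neither used nor reproved.

There are two main inputs. One is the construction of $\phi_\pi$ by theta lifting to $\mathrm{GL}_4$. The other is the classical Rankin–Selberg theory of $\mathrm{GL}_n$. These are the foundations of the Langlands correspondence appearing in the statement, and neither concerns Novodvorsky's integral.

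Comparing zeta integrals through a theta lift is Soudry's idea in [So1]. He uses $\mathrm{GSO}_{2,2}$, which reaches only some $\pi$. We use $\mathrm{GSO}_{3,3}$, which reaches every generic $\pi$. The Whittaker functional of §3 is known; see [So2], [GRS] and [GT1, Lemma 3.3]. Okazaki [Ok] uses it, in the same model, to study newforms. We prove what we need about it.

## 2. Quoted results

### 2.1. General linear groups

Write a four-dimensional parameter as $\phi=\bigoplus_{i=1}^r\phi_i\otimes|\cdot|^{t_i}$. Here $\phi_i$ is the parameter of a unitary discrete series representation $\delta_i$, and $t_1\ge\dots\ge t_r$ are real. The *standard module* of $\phi$ is the normalised induced representation
$$\Sigma(\phi)=\delta_1|\det|^{t_1}\times\dots\times\delta_r|\det|^{t_r}$$
of $\mathrm{GL}_4$.

**(A1)** $\Sigma(\phi)$ has a unique irreducible quotient $\Pi(\phi)$. This is the representation with parameter $\phi$, and it occurs exactly once in a composition series of $\Sigma(\phi)$. If no $t_i-t_j$ lies in $\frac12\mathbb Z\setminus\{0\}$, then the product is irreducible and independent of the order of its factors. See [BW, XI.2] and [Ze, Theorem 9.7].

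**(A2)** $\Sigma(\phi)$ has a nonzero Whittaker functional, unique up to scalars. The resulting map $\Sigma(\phi)\to\mathcal W(\Sigma(\phi))$ is an isomorphism [JS].

**(A3)** For $U\in\mathcal W(\Sigma(\phi))$ and $W'\in\mathcal W(\sigma)$, the integrals
$$\int_{N_2\backslash \mathrm{GL}_2}U(\operatorname{diag}(h,1,1))\,W'(h)\,|\det h|^{s-1}\,dh\tag{1}$$
converge for $\operatorname{Re}s\gg0$ and span $L(s,\phi\otimes\phi_\sigma)\,\mathbb C[q^{\pm s}]$. This is [JPSS, (2.7) and §§8–9] (see also [CPS]), combined with the local Langlands correspondence for $\mathrm{GL}_n$ [HT, He].

### 2.2. Induced families

Let $\tau$ be an irreducible generic representation of a standard Levi subgroup of $G$ or $\mathrm{GL}_4$. As $\chi$ runs over the unramified characters of this Levi subgroup, realise all the representations $\operatorname{Ind}(\tau\chi)$ on one space, by restricting functions to $\mathrm{GSp}_4(\mathcal O)$ or $\mathrm{GL}_4(\mathcal O)$.

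**(B1)** For every $\chi$, the space of Whittaker functionals on $\operatorname{Ind}(\tau\chi)$ is one-dimensional, spanned by the Jacquet integral. The resulting Whittaker function of a fixed vector is pointwise holomorphic in $\chi$ [Ro, CS, Sh].

**(B2)** $\operatorname{Ind}(\tau\chi)$ is irreducible for $\chi$ in a nonempty Zariski open set [Re, VI.8.5].

### 2.3. The theta lift and the parameter of $\pi$

The space $V=\bigwedge^2F^4$, with the wedge pairing, is the split quadratic space of dimension six. An element $a\in\mathrm{GL}_4$ acts on it with similitude $\det a$. These elements and the scalars generate $\mathrm{GSO}(V)$. The group
$$R=\{(g,a)\in G\times\mathrm{GL}_4:\nu(g)=\det a\}$$
acts symplectically on $V\otimes F^4$ by $v\otimes x\mapsto av\otimes xg^{-1}$. Let $\omega$ be its Weil representation.

We use the Schrödinger model for the Lagrangian $\bigwedge^2F^3\otimes F^4$. The quotient by this Lagrangian is the space $M$ of $3\times4$ matrices. For $X\in M$ with rows $x_1,x_2,x_3$, put
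$$\mu(X)=\big(\langle x_2,x_3\rangle,\ \langle x_3,x_1\rangle,\ \langle x_1,x_2\rangle\big).$$
For $\xi\in\mathcal S(M)$, $A\in \mathrm{GL}_3$ and a column vector $b\in F^3$, the usual formulas read
$$\omega\big(g,\operatorname{diag}(A,1)\big)\xi(X)=|\det A|\,\xi(A^{-1}Xg),\tag{2}$$
$$\omega\left(1,\begin{pmatrix}1_3&b\\0&1\end{pmatrix}\right)\xi(X)=\psi(\mu(X)b)\,\xi(X).\tag{3}$$
Taking coinvariants gives a representation of $R/G_1=\mathrm{GL}_4$:
$$\Theta(\pi)=(\omega\otimes\pi)_{G_1}.$$

This is the big theta lift of [GT1, §§2–3], restricted to $\mathrm{GL}_4$; it is independent of $\psi$. Two conventions need to be compared.

- Gan and Takeda use the group defined by $\nu(g)\det a=1$, and their lift is $(\omega\otimes\pi^\vee)_{G_1}$. We have applied the automorphism $g\mapsto{}^tg^{-1}$ of $G$, which exchanges $\pi^\vee$ and $\pi$.
- A different normalisation would multiply (2) and (3) by a character, which is determined by its values on diagonal elements. In [GT1], since $V$ is split, diagonal elements act by changes of variable times the positive constants that make them unitary. Partial Fourier transforms preserve this property. Formula (2) has it too, because $\det g=(\det A)^2$. So the character is trivial.

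We use the following parts of the construction of $\phi_\pi$.

**(C1)** For generic $\pi$, the representation $\Theta(\pi)$ has finite length and has a unique irreducible quotient, namely $\Pi(\phi_\pi)$. See [GT1, Lemma 2.2, Theorem 3.2, Lemma 3.3], the definition of the parameters in that paper, and [GT2].

**(C2)** The parameters respect the Langlands classification. If $\pi$ is generic and essentially tempered, then $\phi_\pi$ is essentially tempered [GT1, Main Theorem (vii)]. The Langlands quotients of $\chi_1\times\chi_2\rtimes\chi$, of $\rho\rtimes\chi$ and of $\chi\rtimes\rho$ have the respective parameters
$$\chi\otimes(1\oplus\chi_1\oplus\chi_2\oplus\chi_1\chi_2),\qquad \chi\otimes(1\oplus\phi_\rho\oplus\det\phi_\rho),\qquad \phi_\rho\oplus\chi\phi_\rho .$$
Here the inductions are from the Borel, Siegel and Klingen parabolics, and $\rho$ is a representation of $\mathrm{GL}_2$. See [GT2] and [RS, §2.4].

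## 3. The Whittaker functional on the theta lift

Let $S=\{(k,1):k\in\mathrm{SL}_2\}\subset H$, which we identify with $\mathrm{SL}_2$. Its upper unitriangular subgroup is $C=\{1+tE_{14}:t\in F\}$, the centre of $N$. By Witt's theorem, $g\mapsto(e_2g,e_3g)$ identifies $S\backslash G_1$ with the **closed** subset
$$Y=\{(x_1,x_2):\langle x_1,x_2\rangle=1\}\subset F^4\times F^4.$$

Let $X_0\in M$ have rows $e_2,e_3,-e_4$. Its stabiliser in $G_1$ is $C$. For $\xi\in\mathcal S(M)$ and any Whittaker function $W$ on $G$ fixed by an open subgroup, define
$$\ell(\xi\otimes W)=\int_{C\backslash G_1}\xi(X_0g)\,W(g)\,dg.\tag{4}$$

**Lemma 1.** *Fix $\xi$ and a compact open subgroup $K\subset G_1$. There is a compact subset of $C\backslash G_1$ that contains the support of the integrand in (4) for every $W$ fixed by $K$.*

*Proof.* Suppose the integrand is nonzero at $g$. Then $(e_2g,e_3g)$ lies in a fixed compact subset of $Y$. By the Iwasawa decomposition of $S$ we may assume, modulo $C$, that
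$$g=\operatorname{diag}(t,1,1,t^{-1})\,d,$$
with $d$ in a compact set $D\subset G_1$ depending only on $\xi$. The vector $e_4g=t^{-1}e_4d$ is bounded, so $|t|$ is bounded below.

For $x$ small enough in terms of $K$ and $D$, the element $1+x(E_{12}-E_{34})$ of $N$ fixes $dW$ for all $d\in D$. Moving it past the diagonal matrix gives $W(g)=\psi(tx)W(g)$. So $|t|$ is also bounded above. ∎

**Lemma 2.** *The map $\ell$ defines a nonzero Whittaker functional on $\Theta(\pi)$. Every Whittaker functional on $\Theta(\pi)$ is a multiple of it.*

*Proof.* By (2), $\ell$ is $G_1$-invariant. For $n\in N$ we have $X_0n=\bar nX_0$ for a unique $\bar n\in N_3$, and $\bar n_{12}=n_{23}$, $\bar n_{23}=n_{12}$. The map $n\mapsto\bar n$ is an isomorphism $N/C\to N_3$. Substituting $g\mapsto ng$ in (4) therefore gives the required equivariance under $N_3\subset N_4$. Equivariance under the last column of $N_4$ follows from (3), since $\mu(X_0g)=(0,0,1)$ for $g\in G_1$.

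Let $\mathcal X=\{X\in M:\mu(X)=(0,0,1)\}$. By Witt's theorem, its open subset $\{x_3\ne0\}$ is the orbit $X_0G_1\cong C\backslash G_1$. Take $W$ with $W(1)\ne0$, and let $\xi$ be the characteristic function of a small compact open neighbourhood of $X_0$. Then $\ell(\xi\otimes W)\neq0$.

Now consider any Whittaker functional on $\Theta(\pi)$. By (3), it factors through $\mathcal S(\mathcal X)\otimes\pi$. The closed subset $\{x_3=0\}$ supports no such functional, because it is fixed pointwise by $\{1+tE_{23}\}\subset N_3$, on which the Whittaker character is nontrivial. So the functional is determined by its restriction to $\mathcal S(C\backslash G_1)\otimes\pi$.

Pull this restriction back along the surjection $\mathcal S(G_1)\to\mathcal S(C\backslash G_1)$ given by integration over $C$. By $G_1$-invariance, the result has the form
$$f\otimes v\longmapsto\int_{G_1}f(g)\,\beta(\pi(g)v)\,dg$$
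for a unique linear form $\beta$ on $\pi$. Equivariance under $N_3$ says that $\beta$ is a Whittaker functional on $\pi$, and these form a one-dimensional space. ∎

For $a\in \mathrm{GL}_4$, choose any $g\in G$ with $\nu(g)=\det a$ and put
$$U_{\xi,W}(a)=\ell\big(\omega(g,a)\xi\otimes gW\big).$$
Let $\mathcal U(\pi)$ be the span of these functions for $\xi\in\mathcal S(M)$ and $W\in\mathcal W(\pi)$. By Lemma 2, it is a space of Whittaker functions on $\mathrm{GL}_4$ and a nonzero quotient of $\Theta(\pi)$.

## 4. The identity

For $h\in\mathrm{GL}_2$ put $m(h)=\operatorname{diag}(\det h,\,h,\,1)\in H$. Then $H=S\rtimes m(\mathrm{GL}_2)$. Conjugation by $m(h)$ preserves the Haar measures of $S$ and $G_1$, and multiplies that of $C$ by $|\det h|$. Hence, for $\Gamma=S$ or $\Gamma=G_1$ and a left $C$-invariant function $f$,
$$|\det h|\int_{C\backslash\Gamma}f(g\,m(h))\,dg=\int_{C\backslash\Gamma}f(m(h)\,g)\,dg.\tag{5}$$

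For $W\in\mathcal W(\pi)$ and $\Phi\in\mathcal S(F^2)$, define a function on $\mathrm{GL}_2$ by
$$\kappa_{W,\Phi}(h)=\int_{C\backslash S}W(m(h)k)\,\Phi((0,1)k)\,dk.$$
The integrand has compact support, by the two bounds on $|t|$ in the proof of Lemma 1. Writing elements of $H$ as $k\,m(h)$ and applying (5), we obtain
$$Z(s,W,\Phi,W')=\int_{N_2\backslash\mathrm{GL}_2}\kappa_{W,\Phi}(h)\,W'(h)\,|\det h|^{s-1}\,dh\tag{6}$$
for $\operatorname{Re}s\gg0$. This has the same shape as (1).

**Proposition 3.** *The span of the functions $\kappa_{W,\Phi}$ is exactly the space of functions $h\mapsto U(\operatorname{diag}(h,1,1))$ with $U\in\mathcal U(\pi)$.*

*Proof.* We have $\nu(m(h))=\det h$ and $X_0m(h)=\operatorname{diag}(h,1)X_0$. So (2) and (5) give
$$
\begin{aligned}
U_{\xi,W}(\operatorname{diag}(h,1,1))
&=|\det h|\int_{C\backslash G_1}\xi\big(X_0\,m(h)^{-1}g\,m(h)\big)\,W(g\,m(h))\,dg\\
&=\int_{C\backslash G_1}\xi(X_0g)\,W(m(h)g)\,dg.
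\end{aligned}
$$
For $g\in G_1$ define $\Phi_g\in\mathcal S(F^2)$ by
$$\Phi_g(c,d)=\xi\big(e_2g,\ e_3g,\ -(ce_1+de_4)g\big),$$
where we regard $\xi$ as a function of the three rows. For $k\in S$ we have $\xi(X_0kg)=\Phi_g((0,1)k)$. Integrating first over $C\backslash S$ therefore gives
$$U_{\xi,W}(\operatorname{diag}(h,1,1))=\int_{S\backslash G_1}\kappa_{gW,\Phi_g}(h)\,dg.\tag{7}$$

The pair $(gW,\Phi_g)$ is unchanged when $g$ is multiplied on the right by an element of an open subgroup fixing $\xi$ and $W$. Moreover $\Phi_g=0$ outside a compact subset of $S\backslash G_1=Y$, because $Y$ is closed. So the right side of (7) is a finite linear combination of functions $\kappa_{gW,\Phi_g}$, with coefficients independent of $h$. This proves one inclusion.

Conversely, let $W$ and $\Phi$ be given. Choose $\xi_3\in\mathcal S(F^4)$ with $\xi_3(-ce_1-de_4)=\Phi(c,d)$. Choose a compact open subgroup $K\subset G_1$ fixing $W$ and $\xi_3$. Then choose $\xi_{12}\in\mathcal S(F^4\times F^4)$ whose restriction to $Y$ is the characteristic function of $(e_2,e_3)K$, and put $\xi=\xi_{12}\otimes\xi_3$.

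For $g\notin SK$ we have $\Phi_g=0$. For $g\in K$ we have $(gW,\Phi_g)=(W,\Phi)$. So (7) equals $\operatorname{vol}(S\backslash SK)\,\kappa_{W,\Phi}(h)$, which proves the other inclusion. ∎

## 5. Identification of the Whittaker model

**Proposition 4.** *For every irreducible generic $\pi$, we have $\mathcal U(\pi)=\mathcal W(\Sigma(\phi_\pi))$.*

*Proof.* Write $\Sigma=\Sigma(\phi_\pi)$ and $\Pi=\Pi(\phi_\pi)$.

**Suppose first that $\Sigma$ is irreducible.** By (C1), $\Sigma=\Pi$ is a quotient of $\Theta(\pi)$. Its Whittaker functional pulls back to a nonzero multiple of $\ell$, by Lemma 2. Hence $\mathcal U(\pi)=\mathcal W(\Sigma)$.

**Suppose now that $\Sigma$ is reducible.** We deduce this case from the first by continuity. By (C2) and (A1), $\pi$ is not essentially tempered. So $\pi$ is the Langlands quotient of a member $I_{\lambda_0}$ of a family
$$I_\lambda=\operatorname{Ind}(\tau\chi_\lambda).$$
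Here $\tau$ is an irreducible tempered representation of a proper Levi subgroup, $\chi_\lambda$ is the positive unramified character with real exponent $\lambda$, and $\lambda$ ranges over the open positive cone. The Levi subgroup is a product of general linear groups, so $\tau$ is generic.

By (C2), the Langlands quotient of $I_\lambda$ has parameter
$$\phi_\lambda=\bigoplus_{i=1}^r\phi_i\otimes|\cdot|^{t_i(\lambda)},$$
where the $\phi_i$ are the parameters of fixed unitary discrete series $\delta_i$, and the $t_i$ are real linear forms. Number the summands so that $t_1(\lambda_0)\ge\dots\ge t_r(\lambda_0)$, and put
$$\Sigma_\lambda=\delta_1|\det|^{t_1(\lambda)}\times\dots\times\delta_r|\det|^{t_r(\lambda)}.$$
Then $\Sigma_{\lambda_0}=\Sigma$.

Call $\lambda$ *good* if $I_\lambda$ is irreducible and no $t_i(\lambda)-t_j(\lambda)$ lies in $\frac12\mathbb Z\setminus\{0\}$. The first condition holds outside the zero set of a nonzero real analytic function, by (B2) and the Zariski density of the positive characters. The second holds outside a locally finite union of hyperplanes. So the good $\lambda$ are dense. For good $\lambda$, the representation $\Sigma_\lambda\cong\Sigma(\phi_\lambda)$ is irreducible by (A1), and the first case gives
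$$\mathcal U(I_\lambda)=\mathcal W(\Sigma_\lambda).\tag{8}$$

Fix $\xi\in\mathcal S(M)$ and $W\in\mathcal W(\pi)$. By the uniqueness in (B1), the Whittaker functional on $I_{\lambda_0}$ factors through its generic quotient $\pi$. So $W=W_{\lambda_0}$, where $W_\lambda$ is the Whittaker function of a fixed vector in $I_\lambda$.

The $W_\lambda$ are pointwise continuous in $\lambda$ and are fixed by a common open subgroup. By Lemma 1, the functions $U_\lambda=U_{\xi,W_\lambda}$ are also pointwise continuous in $\lambda$. They are fixed by a common open subgroup $K\subset\mathrm{GL}_4(\mathcal O)$, since one open subgroup of $R$ fixes every $\xi\otimes W_\lambda$ and the projection $R\to\mathrm{GL}_4$ is open.

The space $\Sigma_\lambda^K$ is finite-dimensional and independent of $\lambda$. Fix a basis, and let $U_{1,\lambda},\dots,U_{d,\lambda}$ be its Whittaker functions. They are pointwise continuous in $\lambda$ by (B1). By (8), the functions
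$$U_\lambda,\ U_{1,\lambda},\ \dots,\ U_{d,\lambda}$$
are linearly dependent for every good $\lambda$. Linear dependence is a closed condition, since it means that the determinant of the values at any $d+1$ points vanishes. So these functions are also dependent at $\lambda_0$. But $U_{1,\lambda_0},\dots,U_{d,\lambda_0}$ are independent, by (A2). Hence $U_{\xi,W}=U_{\lambda_0}$ lies in their span. We have shown that
$$\mathcal U(\pi)\subseteq\mathcal W(\Sigma)\cong\Sigma.$$

Finally, $\mathcal U(\pi)$ is a nonzero quotient of $\Theta(\pi)$, so it has $\Pi$ as a quotient by (C1). By (A1), no proper submodule of $\Sigma$ has $\Pi$ as a subquotient. So the inclusion is an equality. ∎

The second case does occur. For supercuspidal $\rho$, the representation $|\cdot|\rtimes\rho$ is irreducible and generic, while $\rho|\det|\times\rho$ is reducible.

## 6. Proof of the Theorem

By (6) and Proposition 3, Novodvorsky's integrals span the same space of functions of $s$ as the integrals (1) with $U\in\mathcal U(\pi)$ and $W'\in\mathcal W(\sigma)$. By Proposition 4 and (A3), this space is
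$$L(s,\phi_\pi\otimes\phi_\sigma)\,\mathbb C[q^{\pm s}].$$
Its normalised generator is $L(s,\phi_\pi\otimes\phi_\sigma)$. ∎
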